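\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\DeclareMathOperator{\Tr}{Trace}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\norm}{Norm}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fabc}{\mathfrak{abc}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\Turcas}{\c Turca\c s}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

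\begin{document}

\title[Fermat's equation over imaginary quadratic fields]{On Fermat's equation of arbitrary exponent over imaginary quadratic fields in which $2$ is inert}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be one of the six imaginary quadratic fields of class number one in which $2$ is inert. Assuming a version of Serre's modularity conjecture, \Turcas{} showed that $a^p+b^p+c^p=0$ has no non-trivial coprime solutions in $\cO_K$ with $2\mid abc$ and $p\ge 19$. Under the same conjecture we remove both restrictions and solve Fermat's equation over $K$ for every exponent $n\ge 4$. We also treat $a^p+2^rb^p+c^p=0$. The main step is unconditional and applies to every imaginary quadratic field: an explicit absolute irreducibility theorem for Frey curves, with a bound on $p$ that is at worst linear in the class number.
\end{abstract}

\maketitle

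\section{Introduction}

Consider, over a number field $K$ and for a prime $p$, the Fermat equation
\begin{equation}\label{fermat}
a^p+b^p+c^p=0,\qquad a,b,c\in K.
\end{equation}
A solution is \emph{trivial} if $abc=0$. Let $\omega$ be a primitive cube root of unity. If $\omega\in K$ and $p\ge5$, the non-zero multiples of $(1,\omega,\omega^2)$ and $(1,\omega^2,\omega)$ are also solutions, and we call them \emph{exceptional}.

Wiles's method was carried over to real quadratic fields by Jarvis and Meekin \cite{JM}, Freitas and Siksek \cite{FS} and, recently, Freitas and Kraus \cite{FK}. For fields with complex places, \c Seng\"un and Siksek \cite{SS} obtained asymptotic results that depend on two conjectures from the Langlands programme. \Turcas{} kept only one of these, a form of Serre's modularity conjecture (Conjecture \ref{serre} below), and proved explicit results for the imaginary quadratic fields $\Q(\sqrt{-d})$ of class number one. For $d=1,2,7$ he showed that \eqref{fermat} has only trivial solutions when $p\ge5$ \cite{T18}. In the other six fields $2$ is inert, and there he proved the following.

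\begin{theorem}[{\cite[Theorem 1.3]{T20}}]\label{old}
Let $K=\Q(\sqrt{-d})$ with $d\in\{3,11,19,43,67,163\}$, and assume Conjecture \ref{serre} for $K$. If $p\ge19$, then no non-trivial coprime solution of \eqref{fermat} in $\cO_K$ satisfies $2\mid abc$.
\end{theorem}

The condition $2\mid abc$ serves to prove that the mod $p$ representation of the Frey curve is absolutely irreducible. It is removed for large $p$ in \cite[Section 5]{T20} at the cost of assuming Serre's uniformity conjecture, for which \cite{BL} substitutes the Bombieri--Lang conjecture. Without a second conjecture, Najman and \Turcas{} \cite[Theorem 1.5]{NT} treated large $p$ in certain congruence classes, under a restriction on the prime factors of $abc$. \Turcas{} \cite[Theorems 3 and 4]{T23} later relaxed this restriction, and dispensed with it for large $p\equiv1\pmod 3$ that are inert in $K$.

Our main result places no condition on the solution and covers all exponents from $4$ on.

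\begin{theorem}\label{main}
Let $K=\Q(\sqrt{-d})$ with $d\in\{3,11,19,43,67,163\}$, and assume Conjecture \ref{serre} for $K$. Let $n\ge4$ be an integer. If $d\ne3$, the equation
$$x^n+y^n=z^n$$
has no solution in $x,y,z\in K\setminus\{0\}$. If $d=3$, it has such solutions precisely when $\gcd(n,6)=1$, and they are given by $\{x/z,\,y/z\}=\{-\omega,-\omega^2\}$.
\end{theorem}

The exponent $3$ cannot be included, since $(1+\sqrt{-11})^3+(1-\sqrt{-11})^3=(-4)^3$. Adding the result of \cite{T18} gives a statement for all nine fields.

\begin{corollary}
Let $K$ be imaginary quadratic of class number one, and assume Conjecture \ref{serre} for $K$. For every prime $p\ge5$, each solution of \eqref{fermat} is trivial or exceptional.
\end{corollary}

The next theorem takes the place of the uniformity conjecture. It is unconditional, and the class number is arbitrary.

\begin{theorem}\label{irred}
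Let $K$ be an imaginary quadratic field of class number $h$, and let $p\ge17$ be a prime. If $2$ is inert in $K$, assume that $p>12h+1$. Let $(a,b,c)$ be a solution of \eqref{fermat} that is neither trivial nor exceptional. Then the mod $p$ representation of the curve $Y^2=X(X-a^p)(X+b^p)$ is absolutely irreducible.
\end{theorem}

The same methods give an analogue of a theorem of Ribet \cite{Ribet} over $\Q$.

\begin{theorem}\label{coeff}
Let $K$ be as in Theorem \ref{main}, and assume Conjecture \ref{serre} for $K$. Let $p\ge17$ be a prime with $(d,p)\ne(163,17)$, and let $2\le r\le p-1$. Then $a^p+2^rb^p+c^p=0$ has no solution in $a,b,c\in K\setminus\{0\}$.
\end{theorem}

\begin{remark}
One would like Theorem \ref{main} without Conjecture \ref{serre}, and we do not achieve this. Modularity of elliptic curves was proved over many imaginary quadratic fields by Caraiani and Newton \cite{CN}, and a proof over all of them is announced in \cite{OAI}. Our argument needs more, namely level lowering for mod $p$ cohomology classes. Theorems \ref{main} and \ref{coeff} also rely on the machine computations published in \cite{T20}, which we quote in Section \ref{secserre} and have not repeated.
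\end{remark}

Let us describe the proof of Theorem \ref{irred}. The arguments of \cite{NT,T23} use a quotient of $J_0(p)$ of rank zero over $\Q$, and so require multiplicative reduction at \emph{all} primes above some rational prime. We construct quotients of rank zero over $K$ itself. When $p$ splits in $K$, the sign of the functional equation obstructs this at level $p$. However, the Frey curve has rational $2$-torsion, and adding the inert prime $2$ to the level changes the sign. The required non-vanishing then follows from Waldspurger's theorem by counting special points. Mazur's method \cite{Maz78} settles the reducible case. In the non-split Cartan case we obtain an upper bound for $abc$, which is incompatible with the classical fact that $a+b$ is essentially a $p$-th power.

Several of these ideas have precedents. Darmon and Merel \cite{DM} combined a non-split Cartan structure with an auxiliary level $2$ or $3$ over $\Q$, and Ellenberg \cite{Ell} used twisted rank zero quotients for $\Q$-curves. The special points are those of Gross \cite{Gross}, and Parent \cite{Parent} used them to produce rank zero quotients over $\Q$.

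\section{Serre's modularity conjecture}\label{secserre}

In this section $K$ is imaginary quadratic of class number one. For an ideal $\cN$ of $\cO_K$, let $Y_0(\cN)$ be the quotient of hyperbolic $3$-space by $\Gamma_0(\cN)\subseteq\GL_2(\cO_K)$. For an elliptic curve $E/K$, write $\rhobar_{E,p}:G_K\to\GL_2(\F_p)$ for the representation on $E[p]$. Its \emph{Serre conductor} is the prime-to-$p$ part of its Artin conductor. Our hypothesis is \cite[Conjecture 2.2]{T20}.

\begin{conjecture}\label{serre}
Let $p\ge5$ and let $E/K$ be an elliptic curve. Suppose that $\rhobar_{E,p}$ is absolutely irreducible and finite flat at every prime above $p$, with Serre conductor $\cN$. Then there is a non-zero class in $H^1(Y_0(\cN),\overline{\F}_p)$ on which the Hecke operator $T_\fl$ acts by $\Tr\rhobar_{E,p}(\Frob_\fl)$, for every prime $\fl\nmid p\cN$.
\end{conjecture}

Now let $K$ be one of the six fields of Theorem \ref{main}, and put $\fq=2\cO_K$. Two computations are carried out in \cite[Section 4]{T20}.
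\begin{enumerate}
\item[(a)] The primes dividing the order of the torsion subgroup of $\Gamma_0(\fq^4)^{\mathrm{ab}}$ are $2,3$ if $d\ne163$, and $2,3,5,11,17$ if $d=163$.
\item[(b)] Let $\mathfrak f$ be a cuspidal Bianchi newform of weight $2$ and level dividing $\fq^4$. For an odd prime $\fl$ of norm $N$, put
$$B_{\mathfrak f,\fl}=N\big((N+1)^2-a_\fl(\mathfrak f)^2\big)\prod_{\substack{|m|\le2\sqrt N\\ m\equiv N+1\ (\mathrm{mod}\ 4)}}\big(m-a_\fl(\mathfrak f)\big).$$
No prime of residue characteristic greater than $7$ divides all the $B_{\mathfrak f,\fl}$ with $N<50$.
\end{enumerate}
We use them through the following consequence, whose proof is that of loc.\ cit.

\begin{proposition}[\Turcas]\label{elim}
Assume Conjecture \ref{serre} for $K$, and let $p\ge17$ with $(d,p)\ne(163,17)$. Let $E/K$ have full $2$-torsion and be semistable away from $\fq$. If $\rhobar_{E,p}$ is finite flat above $p$ and its Serre conductor divides $\fq^4$, then $\rhobar_{E,p}$ is not absolutely irreducible.
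\end{proposition}

\begin{proof}
Otherwise the conjecture gives a mod $p$ eigenclass, which we may pull back to level $\fq^4$. By (a), its eigenvalues lift to those of a complex eigenform, which is cuspidal by absolute irreducibility. Let $\mathfrak f$ be the corresponding newform. At a prime $\fl\nmid2p$ of norm $N$, the trace of $\rhobar_{E,p}(\Frob_\fl)$ is $\pm(N+1)$ if $E$ has multiplicative reduction, and is one of the integers $m$ in (b) if $E$ has good reduction. So some prime above $p$ divides every $B_{\mathfrak f,\fl}$, contrary to (b).
\end{proof}

\section{The Frey curve}\label{secfrey}

Let $K$ be an imaginary quadratic field and $p\ge17$. For $A,B\in K$ with $AB(A+B)\ne0$, consider
\begin{equation}\label{frey}
E:\ Y^2=X(X-A)(X+B).
\end{equation}
Its invariants are $c_4=16(A^2+AB+B^2)$, $\Delta=16A^2B^2(A+B)^2$ and $j=c_4^3/\Delta$.

The Frey curve of a non-trivial solution of \eqref{fermat} is the case $A=a^p$, $B=b^p$. Let $\fd$ be the fractional ideal $(a,b,c)$. Then $\mathfrak a=a\fd^{-1}$, $\mathfrak b=b\fd^{-1}$ and $\mathfrak c=c\fd^{-1}$ are pairwise coprime integral ideals, and
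\begin{equation}\label{valj}
v_\fl(j)=8v_\fl(2)-2p\,v_\fl(\fabc)<0\qquad\text{for every prime }\fl\mid\fabc .
\end{equation}

\begin{lemma}\label{units}
A solution of \eqref{fermat}, with any prime exponent $p\ge5$, is exceptional if $a/c$ and $b/c$ are units.
\end{lemma}

\begin{proof}
The roots of unity $(a/c)^p$ and $(b/c)^p$ have sum $-1$, so they are $\omega$ and $\omega^2$. The $p$-th power map is a bijection of $\cO_K^*=\mu_6$ that preserves $\{\omega,\omega^2\}$.
\end{proof}

If $\rhobar_{E,p}$ is irreducible but not absolutely irreducible, its image lies in a non-split Cartan subgroup. This restricts the bad primes in a well-known way.

\begin{lemma}\label{tate}
Let $E/K$ be an elliptic curve whose mod $p$ image lies in a non-split Cartan subgroup. Let $\fl$ be a prime of residue characteristic $\ell$ with $v_\fl(j)<0$. Then $p\mid v_\fl(j)$, $\ell\ge2p-1$ and $\norm(\fl)\ge2p+1$.
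\end{lemma}

\begin{proof}
By the theory of the Tate curve, the decomposition group at $\fl$ acts through a quadratic twist of $\left(\begin{smallmatrix}\chi_p&*\\0&1\end{smallmatrix}\right)$, where $\chi_p$ is the cyclotomic character. An element of a non-split Cartan subgroup with an eigenvalue in $\F_p$ is scalar. So $*=0$, which gives $p\mid v_\fl(j)$, and $\mu_p\subset K_\fl$. As $[K_\fl:\Q_\ell]\le2$, we get $\ell\ne p$ and $\norm(\fl)\equiv1\pmod p$. Thus $\ell\equiv\pm1\pmod p$, so $\ell$ is odd, and the two inequalities follow.
\end{proof}

\begin{lemma}\label{cond}
Suppose that $\fq=2\cO_K$ is prime, that $A$ and $A+B$ are $\fq$-adic units, and that $k=v_\fq(B)\ne1$. Then the conductor exponent of \eqref{frey} at $\fq$ is at most $4$. Moreover, the quadratic twist $E'$ of $E$ by $-A$ has conductor exponent $3$ at $\fq$ if $k\in\{2,3\}$, and good ordinary reduction at $\fq$ if $k=4$.
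\end{lemma}

\begin{proof}
If $k=0$, then $v_\fq(\Delta)=4$ and we apply Ogg's formula. Let $k\ge2$ and put $\lambda=-B/A$. Then $E'$ has the model
$$Y^2+2XY=X^3+\lambda X^2+\lambda X,$$
whose discriminant has valuation $4+2k$. Tate's algorithm gives type $\mathrm I_1^*$ for $k=2$ and type $\mathrm{III}^*$ for $k=3$, with conductor exponent $3$ in both cases. For $k\ge4$, the model $Y^2+XY=X^3+\frac\lambda4X^2+\frac\lambda{16}X$ is integral and its $c_4$ is a unit. So $E'$ is semistable, with good ordinary reduction if $k=4$.

Twisting a curve of conductor exponent $e$ by a quadratic character of conductor exponent $e'$ gives an exponent at most $\max(e,2e')$. Here $e\le3$, and $e'\le2$ because $-A$ is a unit.
\end{proof}

\section{Quotients of rank zero over $K$}\label{secrank}

Put $G=\GL_2(\F_p)$. Let $Y$ be the compactified modular curve over $\Q$ that classifies elliptic curves with a subgroup of order $2$ and a basis of the $p$-torsion. It is smooth over $\Z[1/2p]$. The group $G$ acts on $Y$ on the right, and hence on differentials on the left. It permutes the geometric components transitively, with stabiliser $\SL_2(\F_p)$.

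All newforms in this section are classical, of weight $2$ and trivial character. For such a form $f$, let $A_f/\Q$ be its abelian variety. Let $V_f\subseteq H^0(Y_{\Qbar},\Omega^1)$ be the subspace belonging to the automorphic representation of $f$. The centre $Z$ of $G$ acts trivially on $V_f$.

\subsection{Non-vanishing}
Let $\chi_K$ be the quadratic character of $K$. We use two known theorems.
\begin{itemize}
\item (Waldspurger \cite[Th\'eor\`eme 2]{Wal}.) Let $D\supset K$ be a definite quaternion algebra over $\Q$, and let $\pi'$ be the automorphic representation of $D^*$ that corresponds to $f$ under the Jacquet--Langlands correspondence. If some $\phi\in\pi'$ has non-zero integral over $K^*\backslash\widehat K^*$, then $L(f,1)L(f\otimes\chi_K,1)\ne0$.
\item (Kolyvagin--Logachev \cite{KL}, Kato \cite[Corollary 14.3]{Kato}.) If this product of $L$-values is non-zero, then $A_f(K)$ is finite.
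\end{itemize}

\begin{proposition}\label{rank}
Suppose that $2$ is inert in $K$ and that $p>12h+1$.
\begin{enumerate}
\item[(i)] There is a newform $f$ of level $p$ or $2p$ with $A_f(K)$ finite.
\item[(ii)] Let $H\subset G$ be a non-split Cartan subgroup. There is a newform $f$, of level $2$ times a power of $p$, with $A_f(K)$ finite and $V_f^H\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $D\supset K$ be a definite quaternion algebra and $R\supset\cO_K$ a maximal order. Let $U\subseteq\widehat R^*$ be an open subgroup that contains $\widehat\Z^*$ and has reduced norm group $\widehat\Z^*$. Put $\Sigma=D^*\backslash\widehat D^*/U$. The space of functions on this finite set is the orthogonal sum of the constants and of the spaces $\pi'^{\,U}$, where $\pi'$ runs over the transfers of weight $2$ newforms.

Integration over $K^*\backslash\widehat K^*$ defines a non-zero measure on $\Sigma$, supported on the image $\Sigma_K$ of $\widehat K^*$. If it kills every $\pi'^{\,U}$, it is proportional to the Haar measure, and so $\Sigma_K=\Sigma$. Therefore, if $\#\Sigma_K<\#\Sigma$, there is a newform $f$ with $A_f(K)$ finite whose transfer has a non-zero $U$-fixed vector. It remains to choose $D$ and $U$.

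For (i) with $p$ inert in $K$, take $D$ of discriminant $p$ and $U=\widehat R^*$. Eichler's mass formula gives $\#\Sigma\ge(p-1)/12>h\ge\#\Sigma_K$. The form $f$ has level $p$.

In all other cases take $D$ of discriminant $2$, which contains $K$ because $2$ is inert. Then $\widehat D^*=D^*\widehat R^*$ and $R^*/\{\pm1\}$ has order $12$. Identify $(R/pR)^*$ with $G$. Let $H$ be a Borel subgroup for (i) and a non-split Cartan subgroup for (ii), and let $U$ be its inverse image. Writing $T\subset G$ for the image of $(\cO_K/p\cO_K)^*$, we have
$$\#\Sigma=\#(R^*\backslash G/H)\ge\frac{[G:H]}{12},\qquad \#\Sigma_K\le h\,[T:T\cap H].$$
We are free to replace $H$ by a conjugate.

In (i), the prime $p$ is now split or ramified, so we can arrange $T\subseteq H$. Then $\#\Sigma\ge(p+1)/12>h\ge\#\Sigma_K$. In (ii) we can arrange that $[T:T\cap H]$ is $1$, $p-1$ or $p$, according as $p$ is inert, split or ramified. Then $\#\Sigma\ge p(p-1)/12>ph\ge\#\Sigma_K$.

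The resulting form has conductor exponent $1$ at $2$, is unramified outside $2p$, and has an $H$-fixed vector at $p$. In (i) its level is $2p$, because there are no cusp forms of level $2$.
\end{proof}

\subsection{Logarithms near a cusp}
Let $\cA/\Q_\ell$ be an abelian variety and $\eta$ an invariant differential on $\cA$, with coefficients in $\Qbar_\ell$. The $\ell$-adic logarithm gives a homomorphism $\log_\eta:\cA(\Qbar_\ell)\to\Qbar_\ell$, which vanishes on torsion points.

\begin{lemma}\label{log}
Let $\mathcal X$ be a smooth curve over $\Z_\ell$, and let $\varphi:\mathcal X_{\Q_\ell}\to\cA$ be a morphism. Let $x$ be a section of $\mathcal X$ over an unramified extension, with $\varphi(x)$ torsion. Let $t$ be a formal parameter along $x$, and write $\varphi^*\eta=\sum_{n\ge1}a_nt^n\,dt/t$. Then, for every $\Qbar_\ell$-point $P$ in the residue disc of $x$,
$$\log_\eta\varphi(P)=\sum_{n\ge1}\frac{a_n}{n}\,t(P)^n.$$
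\end{lemma}

\begin{proof}
The morphism $\varphi$ extends to a morphism from $\mathcal X$ to the N\'eron model. So $\varphi-\varphi(x)$ maps the residue disc into the formal group, by power series with integral coefficients. On the formal group, $\log_\eta$ is the formal integral of $\eta$.
\end{proof}

We apply the lemma when $\cA$ is a quotient of the Jacobian of $X_0(p)$, $X_0(2p)$ or $Y/H$. We take $\varphi(P)$ to be the image of $[mP-\kappa]$, where $\kappa$ is the sum of the cusps and $m=\deg\kappa$. This map is defined over $\Q$, and it sends cusps to torsion points by the Manin--Drinfeld theorem. The quotient cut out by a newform $f$ and its conjugates is isogenous over $\Q$ to a power of $A_f$, by the Eichler--Shimura relation and Faltings's theorem. Every differential belonging to $f$ is of the form $\varphi^*\eta$ for this quotient.

Formal parameters are supplied by the Tate curve \cite{DR}. The cusp $\infty$ of $X_0(N)$ lies in the smooth locus over $\Z$, and the point with parameter $q$ is $(\mathbb G_m/q^\Z,\mu_N)$. On $Y$ we fix a primitive $p$-th root of unity $\zeta$ and use the points
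$$y(t)=\big(\mathbb G_m/t^{p\Z},\ \mu_2,\ (\zeta,t)\big).$$
For a differential $\xi$ on $Y$, write $y^*\xi=\sum_{n\ge1}a_n(\xi)t^n\,dt/t$.

\subsection{A differential on the non-split Cartan curve}
Let $H$ and $f$ be as in Proposition \ref{rank}(ii). We shall not need the leading coefficients of an $H$-invariant differential to be units. It will be enough that they are non-zero and small.

Put $\nu_x=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ and $d_u=\left(\begin{smallmatrix}u&0\\0&1\end{smallmatrix}\right)$. For $\xi\in V_f$ we have
\begin{equation}\label{hecke}
a_n(\nu_x\xi)=\zeta^{nx}a_n(\xi),\qquad\text{and}\qquad a_n(\xi)=a_n(f)\,a_1(d_n\xi)\quad\text{if }p\nmid n.
\end{equation}
The first formula holds because $y(t)\nu_x=y(\zeta^xt)$. The second is the usual relation between Hecke eigenvalues and Fourier coefficients. It applies because $\xi$ is a new vector at every prime other than $p$, including $2$.

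\begin{lemma}\label{integral}
Let $v$ be a place of $\Qbar$ above a prime $\ell\nmid\#G$, and let $\xi\in V_f$ be non-zero. Then the numbers $a_1(g\xi)$, for $g\in G$, are not all zero, and
$$\min_{g\in G}v\big(a_1(g\xi)\big)=\min_{g\in G,\ n\ge1}v\big(a_n(g\xi)\big).$$
\end{lemma}

\begin{proof}
Scale $\xi$ so that it is integral on the smooth model of $Y$ at $v$, with non-zero reduction $\bar\xi$. Then all the $a_n(g\xi)$ are integral, and we must show that some $a_1(g\xi)$ is a unit.

Suppose not. By \eqref{hecke}, $a_n(g\bar\xi)=0$ for all $g$ and all $n$ prime to $p$. Let $Y^0$ be the component of the special fibre through our cusp. By the $q$-expansion principle, $g\bar\xi|_{Y^0}$ is fixed by the $\nu_x$, for every $g\in G$. Replacing $g$ by $sg$ with $s\in\SL_2(\F_p)$, we see that $g\bar\xi|_{Y^0}$ is fixed by all the $s^{-1}\nu_xs$. These generate $\SL_2(\F_p)$.

On the other hand, $\sum_{s\in\SL_2(\F_p)}sg\xi=0$, because $X_0(2)$ has genus zero. Since $\ell\nmid\#G$, we get $g\bar\xi|_{Y^0}=0$ for all $g$. So $\bar\xi=0$, a contradiction.
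\end{proof}

\begin{lemma}\label{diff}
There are $\xi\in V_f^H$ and a non-zero algebraic integer $\Pi$ with the following properties.
\begin{enumerate}
\item[(i)] For every $g\in G$, the number $a_1(g\xi)$ is an algebraic integer dividing $\Pi$.
\item[(ii)] Every conjugate of $\Pi$ has absolute value at most $(p^2+p)^{p-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an irreducible subrepresentation $\sigma\subseteq V_f$ with $\sigma^H\ne0$. It has no $\SL_2(\F_p)$-invariants, so $\dim\sigma>1$. We use three facts from the character table of $G$. The character $\chi_\sigma$ takes values in $\Q(\mu_{p^2-1})$; the space $\sigma^H$ is a line; and each non-trivial character of $\{\nu_x\}$ occurs exactly once in $\sigma$. Thus, for an invariant Hermitian form on $\sigma\otimes\C$, the operators
$$e_H=\frac1{p+1}\sum_{\gamma\in H/Z}\gamma,\qquad e_u=\frac1p\sum_{x\in\F_p}\zeta^{-ux}\nu_x\quad(u\in\F_p^*)$$
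are orthogonal projections of rank one. Let $w_H$ and $w$ be unit vectors in the images of $e_H$ and $e_1$. The image of $e_u$ is spanned by $d_u^{-1}w$. By \eqref{hecke} and Lemma \ref{integral}, the functional $a_1$ on $\sigma$ is a non-zero multiple of $\langle\,\cdot\,,w\rangle$.

Since $H$ acts transitively on $\mathbb P^1(\F_p)$, every $g\in G$ can be written as $\nu_xd_u\gamma$ with $\gamma\in H$. Then
\begin{equation}\label{cosets}
\langle gw_H,w\rangle=\zeta^x\langle d_uw_H,w\rangle.
\end{equation}
As $\sigma$ is irreducible, the numbers $\Tr(e_He_u)=|\langle d_uw_H,w\rangle|^2$ are therefore not all zero. They are permuted transitively by the Galois group of $\Q(\mu_{p^2-1},\zeta)$ over $\Q(\mu_{p^2-1})$. Hence none of them is zero. It follows that the function
$$W(g)=p(p+1)\Tr(ge_He_1)=p(p+1)\langle w,w_H\rangle\langle gw_H,w\rangle$$
vanishes nowhere on $G$. Its values are algebraic integers, since
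$$W(g)=\sum_{\gamma\in H/Z}\ \sum_{x\in\F_p}\zeta^{-x}\chi_\sigma(g\gamma\nu_x).$$
Clearly $|W(g)|\le p^2+p$. A conjugate of $W(g)$ is given by the same formula for conjugates of $\sigma$ and $\zeta$, so it obeys the same bound.

Now take the element $\xi\in\sigma^H$ with $a_1(g\xi)=W(g)$ for all $g$, and put $\Pi=\prod_{u\in\F_p^*}W(d_u)$. Property (i) follows from \eqref{cosets}, and (ii) from the bound on $W$.
\end{proof}

\section{The proof of Theorem \ref{irred}}\label{secirred}

We begin with a statement about all curves with full $2$-torsion.

\begin{proposition}\label{denom}
Suppose that $2$ is inert in $K$ and that $p>12h+1$. Let $E/K$ be an elliptic curve with full $2$-torsion and invariant $j$.
\begin{enumerate}
\item[(i)] If $\rhobar_{E,p}$ is reducible, then $v_\fl(j)\ge-p$ for every odd prime $\fl$. In fact $v_\fl(j)\ge0$ unless $\fl^2=3\cO_K$.
\item[(ii)] If the image of $\rhobar_{E,p}$ lies in a non-split Cartan subgroup, then the denominator ideal of $j$ is $\mathfrak n^p$, where $\norm(\mathfrak n)\le(p^2+p)^{2(p-1)}$.
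\end{enumerate}
\end{proposition}

\begin{proof}
Let $\fl\mid\ell$ be a prime with $v_\fl(j)<0$, and let $v$ be any extension of $v_\fl$ to $\Qbar$. Let $q_E$ be the Tate parameter of $E$ at $\fl$. As $E$ has full $2$-torsion, the subgroup corresponding to $\mu_2$ is defined over $K$. We use it as our level $2$ structure.

(i) Let $\ell$ be odd. The curve $E$ gives a point of $X_0(2p)(K)$. After applying the Atkin--Lehner involution at $p$ if necessary, this point is $(\mathbb G_m/q^\Z,\mu_{2p})$ with $q_E\in\{q,q^p\}$. Here $q\in K_\fl$, since it is the Tate parameter of a curve over $K$.

Take $f$ as in Proposition \ref{rank}(i). As $A_f(K)$ is finite, Lemma \ref{log} gives $\sum_n a_n(f)q^n/n=0$. The $a_n(f)$ are algebraic integers and $a_1(f)=1$. So for some $n\ge2$ we have
$$(n-1)v(q)\le v(n)\le(n-1)\frac{v(\ell)}{\ell-1}.$$
Since $v(q)\ge1$ and $v(\ell)\le2$, this forces $\ell=3$, $v(3)=2$ and $v(q)=1$. In that case $v_\fl(j)\in\{-1,-p\}$.

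(ii) By Lemma \ref{tate}, the denominator of $j$ is a $p$-th power $\mathfrak n^p$, and $\ell\ge2p-1$. In particular $\ell\nmid\#G$. Let $f$, $\xi$ and $\Pi$ be as in Proposition \ref{rank}(ii) and Lemma \ref{diff}. They do not depend on $v$.

The curve $E$ gives a $K$-point of $Y/H$. Over $\Qbar_\ell$ it is the image of $y(t)g$ for some $g\in G$, where $t^p=q_E$. Thus $v(t)=v_\fl(\mathfrak n)\ge1$. Applying Lemma \ref{log} to the composite of $g$, the projection $Y\to Y/H$ and $\varphi$, we get
$$\sum_{n\ge1}\frac{a_n(g\xi)}{n}\,t^n=0.$$
By Lemmas \ref{integral} and \ref{diff}(i), all the $a_n(g\xi)$ are integral at $v$. Since $\ell\ge5$ and $v(\ell)\le2$, we have $v(n)\le n-2$ for $n\ge2$. So every term after the first has valuation at least $2v(t)$. It follows that
$$v(\Pi)\ge v\big(a_1(g\xi)\big)\ge v(t)=v_\fl(\mathfrak n).$$
This holds at every place $v$ dividing $\mathfrak n$, so $\mathfrak n$ divides $\Pi$. Taking norms and using Lemma \ref{diff}(ii) gives the bound.
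\end{proof}

Now let $E$ be the Frey curve of a solution as in Theorem \ref{irred}, and suppose that $\rhobar_{E,p}$ is not absolutely irreducible. A prime with residue field $\F_2$ must divide $\fabc$, so one of the following two cases occurs.

\medskip
\textbf{(i) Every prime above $2$ divides $\fabc$.} By \eqref{valj} and Lemma \ref{tate}, the representation $\rhobar_{E,p}$ is reducible. So $E$ gives a point $P\in X_0(p)(K)$. As in Kamienny's method \cite{Kam}, we consider $P$ together with its conjugate $\overline P$.

Fix an embedding $\Qbar\subset\Qbar_2$, with $v(2)=1$. Let $q_1$ and $q_2$ be the Tate parameters of $E$ and of its conjugate. By \eqref{valj} we have $v(q_i)\ge p-8\ge9$, and $p\nmid v_\fl(j)$ for $\fl\mid2$. The latter implies that $\mu_p$ is the only subgroup of order $p$ stable under inertia. So $P$ and $\overline P$ lie in the residue disc of $\infty$, with parameters $q_1$ and $q_2$.

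As $p\ge17$, the Eisenstein quotient $\cA$ of $J_0(p)$ is non-zero, and $\cA(\Q)$ is finite \cite[Theorem 4]{Maz77}. Let $f$ be a newform belonging to $\cA$, and put $F(q)=\sum a_n(f)q^n/n$. Since $\varphi(P)+\varphi(\overline P)\in\cA(\Q)$, Lemma \ref{log} gives $F(q_1)+F(q_2)=0$. For $v(q)\ge4$ we have $F(q)/q\equiv1\pmod 8$. Hence
$$q_2/q_1\equiv-1\pmod 8.$$

Next divide $E$ by the $K$-rational subgroup of order $2$ that corresponds to $\mu_2$ at $v$. The new Tate parameters are $q_1'=q_1^2$ and $q_2'\in\{q_2^2,\pm\sqrt{q_2}\}$. Both have valuation at least $4$, so the same argument gives $q_2'/q_1'\equiv-1\pmod 8$. Comparing valuations shows that $q_2'=q_2^2$. But then $q_2'/q_1'=(q_2/q_1)^2\equiv1\pmod 8$, a contradiction.

\medskip
\textbf{(ii) The prime $2$ is inert and does not divide $\fabc$.} By Lemma \ref{units}, it suffices to show that $\fabc=\cO_K$. If $\rhobar_{E,p}$ is reducible, this follows from \eqref{valj} and Proposition \ref{denom}(i).

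So suppose that the image lies in a non-split Cartan subgroup. By \eqref{valj} and Proposition \ref{denom}(ii),
\begin{equation}\label{upper}
\norm(\fabc)\le(p^2+p)^{p-1}.
\end{equation}
By Lemma \ref{tate}, every prime factor of $\fabc$ is prime to $p$ and has norm at least $2p+1$. The integral ideals $(a+b)\fd^{-1}$ and $\frac{a^p+b^p}{a+b}\fd^{1-p}$ have product $\mathfrak c^p$, and a common prime factor would divide $p$. Hence $(a+b)\fd^{-1}$ is the $p$-th power of a divisor of $\mathfrak c$. For $x\in K$ put $\|x\|=|x|/\sqrt{\norm(\fd)}$, so that $\|x\|^2=\norm(x\fd^{-1})$. We conclude that $\|a+b\|=1$ or $\|a+b\|^2\ge(2p+1)^p$.

Suppose that the second alternative holds. Let $M\ge M'$ be the two largest of $\|a\|,\|b\|,\|c\|$. Then $M^2\ge(2p+1)^p/4$. Also $M^p\le2M'^p$ by \eqref{fermat}, so $M'^2\ge M^2/2$. Therefore
$$\norm(\fabc)\ge\frac{M^4}{2}\ge\frac{(2p+1)^{2p}}{32}>(p^2+p)^{p-1},$$
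contrary to \eqref{upper}.

Thus $\|a+b\|=1$, and by symmetry $\|b+c\|=\|c+a\|=1$. From $2a=(a+b)+(c+a)-(b+c)$ we get $\norm(\mathfrak a)\le9/4<2p+1$. So $\mathfrak a=\cO_K$, and likewise $\mathfrak b=\mathfrak c=\cO_K$. This completes the proof of Theorem \ref{irred}.\qed

\section{The proof of Theorem \ref{main}}

Let $K$ be one of the six fields. We first show that, for every prime $p\ge5$, a non-trivial solution of \eqref{fermat} is exceptional. We may take $a,b,c$ to be coprime elements of $\cO_K$.

\subsection{Exponents $p\ge17$ with $(d,p)\ne(163,17)$}\label{large}
The Frey curve is semistable at every odd prime $\fl$, with $p\mid v_\fl(\Delta)$. So $\rhobar_{E,p}$ is unramified outside $2p$ and finite flat above $p$ (see \cite[Lemma 3.1]{T18}). After permuting $a,b,c$, we may assume that $2\nmid ac$. Then $v_\fq(b^p)\ne1$, and Lemma \ref{cond} shows that the Serre conductor divides $\fq^4$. By Proposition \ref{elim}, the representation $\rhobar_{E,p}$ is not absolutely irreducible. Since $p>13=12h+1$, Theorem \ref{irred} shows that the solution is exceptional.

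\subsection{The exponent $17$ over $\Q(\sqrt{-163})$}
Here the $17$-torsion in $\Gamma_0(\fq^4)^{\mathrm{ab}}$ prevents the use of Proposition \ref{elim}. We give an unconditional argument in the style of Kummer and Germain. Let $p=17$, which is inert in $K$, and let $\zeta$ be a primitive $17$-th root of unity. The field $\Q(\zeta)$ has class number one.

\medskip
\textbf{(i) Suppose that $17\nmid abc$.} Put
$$Q(X)=(a+bX)(\bar a+\bar bX)=\alpha+\beta X+\gamma X^2\in\Z[X].$$
The numbers $a+\zeta^ib$ are pairwise coprime in $K(\zeta)$, so each generates the $p$-th power of an ideal. Taking norms to $\Q(\zeta)$ gives $Q(\zeta)=\varepsilon\delta^p$, with $\delta\in\Z[\zeta]$ and $\varepsilon$ a unit. Now $\varepsilon/\bar\varepsilon=\zeta^k$ for some $k$ \cite[Proposition 1.5]{Wash}, and $\delta^p$ is congruent modulo $p$ to a rational integer. Hence
$$\alpha+\beta\zeta+\gamma\zeta^2\equiv\alpha\zeta^k+\beta\zeta^{k-1}+\gamma\zeta^{k-2}\pmod p.$$
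Any $16$ distinct powers of $\zeta$ are linearly independent modulo $p$, and $p\nmid\alpha\gamma$. So $k\equiv2$ and $\alpha\equiv\gamma\pmod p$.

This says that $\norm(a)\equiv\norm(b)\pmod p$. By symmetry, $\norm(c)\equiv\alpha$ as well. As $a+b+c\equiv0\pmod p$, we get $Q(1)\equiv\norm(c)\equiv\alpha$. Therefore
$$Q(X)\equiv\alpha\,\Phi(X)\pmod p,\qquad\text{where }\Phi(X)=1-X+X^2.$$
The number $\Phi(\zeta)=(1+\zeta^3)/(1+\zeta)$ is a unit, and $\varepsilon/\Phi(\zeta)$ is congruent modulo $p$ to a rational integer. By Kummer's lemma for regular primes \cite[Theorem 5.36]{Wash}, such a unit is a $p$-th power. So $Q(\zeta)/\Phi(\zeta)$ is a $17$-th power in $\Z[\zeta]$.

We reduce this modulo the primes above $103=6\cdot17+1$. For each of the $16$ primitive $17$-th roots of unity $z\in\F_{103}$, the quotient $Q(z)/\Phi(z)$ is one of the seven $17$-th powers in $\F_{103}$, counting $0$. Some value $s$ is taken three times, and so $Q\equiv s\,\Phi\pmod{103}$.

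The discriminant of $Q$ is $(a\bar b-\bar ab)^2=-163m^2$ with $m\in\Z$. Thus $-163m^2\equiv-3s^2\pmod{103}$. Modulo $103$, the number $-3\equiv10^2$ is a square and $-163$ is not. Hence $s=0$, and $103$ divides $\norm(a)$ and $\norm(b)$. As $103$ is inert in $K$, this contradicts the coprimality of $a$ and $b$.

\medskip
\textbf{(ii) Suppose that $17\mid abc$.} Kraus \cite{Kraus} proved the following: if $p\ge5$ is inert in a number field $K$ and does not divide the class number of $K(\mu_p)$, then \eqref{fermat} has no non-trivial integral solution with $p\mid c$ and $ab$ prime to $p$. We check the hypothesis for $L=K(\zeta)$. By the reflection theorem \cite[Theorem 10.11]{Wash}, it suffices to show that $17$ does not divide the relative class number $h^-(L)$.

Let $\chi=\chi_K=\left(\frac{\cdot}{163}\right)$. We apply the class number formula \cite[Theorem 4.17]{Wash} to $L$ and to $\Q(\zeta)$. Up to sign and a power of $2$, it gives $h^-(L)=\prod_\psi B_{1,\chi\psi}$, where $\psi$ runs over the even characters modulo $17$. The trivial character contributes $B_{1,\chi}=-1$.

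For $\psi\ne1$, represent the residues modulo $17\cdot163$ as $17x-163i$, with $0\le x<163$ and $0\le i<17$. The fractional part of $\frac x{163}-\frac i{17}$ is this difference, increased by $1$ exactly when $x<163i/17$. The difference itself contributes zero to the character sum, so
$$B_{1,\chi\psi}=2\chi(17)\psi(163)\sum_{i=1}^8\psi(i)S_i,\qquad S_i=S_{17-i}=\sum_{0<x<163i/17}\chi(x).$$
The primes $\ell<77$ with $\chi(\ell)=1$ are $41,43,47,53,61,71$. From this one finds
$$(S_1,\dots,S_8)=(-1,\,-3,\,-2,\,-2,\,1,\,5,\,7,\,4).$$
Modulo a prime above $17$, the seven characters $\psi\ne1$ become $i\mapsto i^{2k}$ for $1\le k\le7$. The corresponding sums are in Table \ref{bern}. None is zero, so $17\nmid h^-(L)$.

\begin{table}[h]
\caption{The character sums for $d=163$ and $p=17$}\label{bern}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$k$&$1$&$2$&$3$&$4$&$5$&$6$&$7$\\ \hline
$\sum_{i=1}^8 i^{2k}S_i \bmod 17$&$10$&$14$&$2$&$4$&$4$&$12$&$5$\\ \hline
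\end{tabular}
\end{table}

\subsection{The remaining exponents}
For $p=5,7,11$, Gross and Rohrlich \cite[Theorem 5.1]{GR} proved that every point of degree at most $(p-1)/2$ on \eqref{fermat} satisfies $a+b+c=0$. Tzermias \cite{Tz} proved the same for points of degree at most $2$ when $p=13$. For a non-trivial solution on this line, $a/c$ and $b/c$ are roots of
$$\frac{(X+1)^p-X^p-1}{pX}\in\Z[X].$$
This polynomial is monic with constant term $1$. So they are units, and the solution is exceptional by Lemma \ref{units}. This completes the case of prime exponents.

Finally, let $x^n+y^n=z^n$ with $n\ge4$ and $xyz\ne0$. Aigner proved that the only quadratic field with non-trivial solutions of exponent $4$ is $\Q(\sqrt{-7})$ \cite{A34}, and that no quadratic field has any of exponent $6$ or $9$ \cite{A57}. So $n$ is not divisible by $4$, $6$ or $9$, and hence has a prime factor $p\ge5$.

The solution $(x^{n/p},y^{n/p},-z^{n/p})$ of \eqref{fermat} is exceptional. Hence $d=3$ and $x/z,\,y/z\in\mu_6$. Two sixth roots of unity have sum $1$ only if they are the primitive ones, $-\omega$ and $-\omega^2$. Applying this to $(x/z)^n$ and $(y/z)^n$, we get $\gcd(n,6)=1$ and $\{x/z,y/z\}=\{-\omega,-\omega^2\}$. Conversely, these values give solutions whenever $\gcd(n,6)=1$.\qed

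\section{The proof of Theorem \ref{coeff}}

Suppose that $a^p+2^rb^p+c^p=0$ with $a,b,c\in\cO_K$ non-zero and coprime. Since $0<r<p$, neither $a$ nor $c$ is divisible by $\fq$. Let $E$ be the curve \eqref{frey} with $A=a^p$ and $B=2^rb^p$, so that $k=v_\fq(B)\ge2$. As in Section \ref{large}, Lemma \ref{cond} and Proposition \ref{elim} show that $\rhobar_{E,p}$ is not absolutely irreducible.

Suppose that $\rhobar_{E,p}$ is reducible. An odd prime $\fl\mid abc$ would have $v_\fl(j)\le-2p$, which Proposition \ref{denom}(i) excludes. So $a$ and $c$ are units, and we reach the contradiction $4\le|2^rb^p|=|a^p+c^p|\le2$.

Hence the image lies in a non-split Cartan subgroup, and $\rhobar_{E,p}$ is given by a character $\theta:G_K\to\F_{p^2}^*$. As $v_\fq(j)=8-2k$, Lemma \ref{tate} gives $k\le4$. Let $E'$ be the twist in Lemma \ref{cond}. Over $\overline{\F}_p$, inertia at $\fq$ acts on $E'[p]$ through a character and its inverse, so the conductor exponent of $\rhobar_{E',p}$ at $\fq$ is even. It equals that of $E'$, because the reduction is potentially good and $p\ge5$. By Lemma \ref{cond} we must have $k=4$, and $E'$ has good ordinary reduction at $\fq$.

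The character $\theta^{p-1}$ does not change under quadratic twists, so it is unramified outside $p$. Its local components above $p$ are trivial on $2$, because $2^{p-1}\equiv1\pmod p$ and $\theta$ has order prime to $p$. Global reciprocity, applied to $2\in K^*$, now gives $\theta^{p-1}(\Frob_\fq)=1$. Thus $\rhobar_{E',p}(\Frob_\fq)$ is a scalar of determinant $4$, and $a_\fq(E')^2\equiv16\pmod p$. But ordinary reduction over $\F_4$ means that $a_\fq(E')\in\{\pm1,\pm3\}$. So $p$ divides $15$ or $7$, a contradiction.\qed

\end{document}
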